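\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hs}{\operatorname{Hess}}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}

\title{\Large\bf The Schatten class cut-off for Hankel operators on arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14.5cm}\small
\noindent{\bf Abstract}\quad We prove that on the Bergman space of every bounded domain in $\C^n$, $n\ge2$, a Hankel operator with a nonconstant anti-holomorphic symbol lies outside the Schatten class $S_{2n}$. Neither boundary regularity nor pseudoconvexity is required, and very general weights are allowed. On bounded pseudoconvex domains we obtain a sharp form of this result: among domains of given volume, the ball minimizes the asymptotic growth of the sums of squared singular values for the symbol $\overline z$. We also characterize membership in the critical class $S_{2n,\infty}$ by a Monge--Amp\`ere energy, on a class of domains containing all bounded convex ones. The proofs compare the given operator with Hankel operators for Fock-type weights placed inside the domain, and then use the local distance to holomorphic functions and $L^2$ estimates for $\db$.

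\smallskip
\noindent{\bf Mathematics Subject Classification (2020).}\quad Primary 47B35, 32A36; Secondary 47B10, 32W05, 32W20.

\noindent{\bf Keywords.}\quad Bergman space, Hankel operator, Schatten class, Monge--Amp\`ere operator.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $n\ge2$, let $\Omega$ be a bounded domain in $\C^n$, and let $dV$ be Lebesgue measure. By a weight we mean a measurable function $w:\Omega\to(0,\infty)$ which has a positive lower bound on each compact set. Write $L^2_w=L^2(\Omega,w\,dV)$, with norm $\|\cdot\|$. The Bergman space $A^2_w$ is the closed subspace of holomorphic functions, and we assume that $A^2_w\neq\{0\}$. Let $K_z=K(\cdot,z)$ be its reproducing kernel and let $P:L^2_w\to A^2_w$ be the orthogonal projection. The space $\Gamma=\operatorname{span}\{K_z:z\in\Omega\}$ is dense in $A^2_w$. Our symbols come from the class
$$\Sy=\{f\text{ holomorphic on }\Omega:\ fK_z\in L^2_w\text{ for all }z\in\Omega\},$$
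which contains every bounded holomorphic function. For $f\in\Sy$, the Hankel operator with symbol $\overline f$ is
$$H_{\overline f}\,g=(I-P)(\overline fg),\qquad g\in\Gamma.$$
For $F=(f_1,\dots,f_d)\in\Sy^d$, put $H_{\overline F}\,g=(H_{\overline f_1}g,\dots,H_{\overline f_d}g)\in (L^2_w)^d$. A compact operator with singular values $s_1\ge s_2\ge\cdots$ belongs to $S_p$ if $\sum s_k^p<\infty$, and to $S_{p,\infty}$ if $\sup_k k^{1/p}s_k<\infty$.

The size of these operators has been studied for a long time. For planar domains, Arazy, Fisher, Janson and Peetre \cite{AFJP1} found the identity
\begin{equation}\label{planar}
\|H_{\overline f}\|_{S_2}^2=\frac1\pi\int_\Omega|f'|^2\,dV.
\end{equation}
In several variables there is a cut-off instead. On the unit ball, $S_p$ contains a nonzero $H_{\overline f}$ exactly when $p>2n$; see \cite{AFJP2,Zhu}. The triviality for $p\le2n$ was extended to strongly pseudoconvex domains in \cite{Li,Pe}, to finite type domains in $\C^2$ in \cite{KLR}, and to pseudoconvex domains with $C^2$ boundary in \cite{GS}. These results leave open whether the cut-off is a consequence of boundary regularity or holds on all bounded domains. We settle this problem, and we find a sharp counterpart of \eqref{planar} in $\C^n$.

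To state the results, set
$$\sigma_N(F)=\sup\sum_k\|H_{\overline F}\,g_k\|^2,\qquad \Lambda(F)=\liminf_{N\to\infty}\frac{\sigma_N(F)}{N^{1-1/n}},$$
where the supremum is over orthonormal systems $\{g_k\}\subset\Gamma$ with at most $N$ elements. These quantities may be infinite. If $H_{\overline F}$ is bounded, then $\Gamma$ may be replaced by $A^2_w$. If it is compact, then $\sigma_N(F)=s_1^2+\dots+s_N^2$.

\begin{theorem}\label{t1}
Let $\Omega\subset\C^n$, $n\geq 2$, be any bounded domain, with any weight $w$. If $f\in\Sy$ is not constant, then $\Lambda(f)>0$. Consequently, for $f\in\Sy$ and $0<p\le 2n$, the operator $H_{\overline f}$ belongs to $S_p$ if and only if $f$ is constant.
\end{theorem}

\begin{theorem}\label{t2}
Let $\Omega$ be any bounded pseudoconvex domain, let $w=1$, and let $F\in\Sy^n$. Then
\begin{equation}\label{iso}
\Lambda(F)\ge\frac n\pi\left(\int_\Omega|\det F'|^2\,dV\right)^{1/n}.
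\end{equation}
Equality holds when $\Omega$ is a ball and $F(z)=z$.
\end{theorem}

The closest earlier result is that of G\"o\u{g}\"u\c{s} and \c{S}ahuto\u{g}lu \cite{GS}. They proved the second assertion of Theorem \ref{t1} when $w=1$, $\Omega$ is pseudoconvex with $C^2$ boundary, and $f\in C^2(\overline\Omega)$. Without boundary regularity, the results known to us concern $p=2$ and domains with symmetry, such as Le's theorem \cite{Le} for bounded complete Reinhardt domains. Clos \cite{Cl} recently considered $p=2$ for harmonic symbols on strongly pseudoconvex domains. The boundedness of $\Omega$ cannot be dropped, because \c{C}elik and Zeytuncu \cite{CZ} gave unbounded domains with nonzero Hilbert--Schmidt operators $H_{\overline f}$.

For $F(z)=z$, Theorem \ref{t2} says that the ball minimizes $\Lambda$ among bounded pseudoconvex domains of the same volume. If one puts $n=1$, the two sides of \eqref{iso} become the two sides of \eqref{planar}. On smooth strongly pseudoconvex domains, Engli\v{s} and Zhang \cite{EZ} expressed Dixmier traces of products of Hankel operators through the Levi form. Thus \eqref{iso} can be viewed as a spectral relative of the isoperimetric inequalities for Levi curvatures of Martino and Montanari \cite{MM}, valid even when there is no Levi form.

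We next consider the critical class $S_{2n,\infty}$. Put $d^c=\frac{i}{4\pi}(\db-\partial)$, so that $dd^c=\frac{i}{2\pi}\partial\db$. For a bounded domain $D$, let $\E(D)$ consist of all $v\in C(\overline D)$ which are negative and plurisubharmonic in $D$, vanish on $\partial D$, and have finite mass
$$M(v)=\int_D(dd^cv)^n.$$
This mass is positive by the comparison principle. Recall that $\Omega$ is hyperconvex if it has a negative continuous plurisubharmonic function tending to $0$ at the boundary. In that case define
$$W(F)=\sup_{v\in\E(\Omega)}\frac{1}{M(v)^{1-1/n}}\int_\Omega dd^c|F|^2\wedge(dd^cv)^{n-1},\qquad \kappa_n=\frac{n}{(n!)^{1/n}}.$$
For the upper estimate only, we suppose that there are a real function $\psi\in C^2(\Omega)$ and a constant $C_0$ such that
\begin{equation}\label{cond}
i\partial\psi\wedge\db\psi\le i\partial\db\psi
\quad\text{and}\quad K(z,z)\,dV\le C_0(dd^c\psi)^n .
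\end{equation}

\begin{theorem}\label{t3}
Let $\Omega$ be bounded and hyperconvex, let $w=1$, and let $F\in\Sy^d$. Then
\begin{equation}\label{LW}
\Lambda(F)\ge\kappa_nW(F).
\end{equation}
If \eqref{cond} also holds, the following statements are equivalent.\\
\textup{(A)} $H_{\overline F}\in S_{2n,\infty}$.\\
\textup{(B)} $\Lambda(F)<\infty$.\\
\textup{(C)} $W(F)<\infty$.\\
In that case, with constants depending only on $n$ and $C_0$,
\begin{equation}\label{equiv}
\sup_k k^{1/n}s_k(H_{\overline F})^2\simeq\liminf_{k\to\infty}k^{1/n}s_k(H_{\overline F})^2\simeq\Lambda(F)\simeq W(F).
\end{equation}
\end{theorem}

Condition \eqref{cond} holds on Zimmer's domains of bounded intrinsic geometry \cite{Zi1,Zi2}. Indeed, such a domain has a K\"ahler metric comparable to the Levi form of a $C^2$ function whose gradient is bounded in that metric. Moreover, each point is the center of a holomorphically embedded unit ball on which the metric is uniformly comparable to the Euclidean metric of the ball. A small multiple of the function satisfies the first inequality in \eqref{cond}, and monotonicity of the Bergman kernel gives the second. In particular, all of Theorem \ref{t3} applies to bounded convex domains, to strongly pseudoconvex domains, and to smooth pseudoconvex domains of finite type in $\C^2$.

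Since $H_{\overline f}^*H_{\overline f}=[M_f^*,M_f]$ for a multiplication operator $M_f$ on $A^2_w$, Theorem \ref{t1} is also a statement about self-commutators. Its proof extends to spaces whose norm is not given by a measure.

\begin{corollary}\label{c1}
Let $\mathcal H\ne\{0\}$ be a Hilbert space of holomorphic functions on $\Omega$ with continuous point evaluations, on which $z_1,\dots,z_n$ are multipliers. Then $[M_f^*,M_f]\notin S_n$ for every nonconstant holomorphic multiplier $f$.
\end{corollary}

Our method comes from the work of Zeng, Wang and Hu \cite{ZWH} on Fock-type spaces, which builds on Luecking \cite{Lu} and Hu and Virtanen \cite{HV}. In \cite{ZWH}, testing a Hankel operator on normalized kernels bounds it below by the distance from its symbol to the holomorphic functions, measured on non-isotropic balls adapted to the complex Hessian of the weight. In the other direction, a $\db$ estimate involving the full inverse Hessian bounds $H^*H$ by a Toeplitz operator. We use both halves of this scheme.

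The obstacle is that the Bergman space of a rough domain comes with no such balls and no usable kernel estimates. We therefore place a Fock-type weight $e^{-mu}$ on a compact part of $\Omega$, and show that $\sigma_N(F)$ dominates a corresponding sum for this auxiliary weight (Lemma \ref{compare}). This is a finite rank version of the intertwining principle of Berger and Shaw \cite{BS} for traces of self-commutators. The auxiliary weight supplies about $m^n$ orthonormal functions, each contributing about $1/m$, and this accounts for the exponent $1-1/n$. The number of functions is controlled by a Monge--Amp\`ere mass, as in Berman's local Morse inequalities \cite{Be} and in work on Kolmogorov widths \cite{BN}.

Section \ref{s2} lists the known results that we need. Section \ref{s3} contains the comparison lemma, and Section \ref{s4} gives the local estimates for the weights $e^{-mu}$. In Section \ref{s5} we prove Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1}. Theorem \ref{t3} is proved in Section \ref{s6}.

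Throughout, $C$ is a positive constant that may vary from line to line, and $a\simeq b$ means $C^{-1}b\le a\le Cb$. We write $B_R=\{\zeta\in\C^n:|\zeta|<R\}$, and $m$ is a positive integer tending to infinity.

\section{Preliminaries}\label{s2}

Write $\Hs u=(\partial^2u/\partial z_j\partial\overline z_k)$. For a positive definite Hermitian matrix $A$, let $|\cdot|_A$ be the dual norm on $1$-forms, defined by $A^{-1}$. For holomorphic $F$ we have
$$|\partial F|_A^2:=\sum_l|\partial f_l|_A^2=\tr\big(A^{-1}\Hs|F|^2\big).$$
If $\theta=\frac i{2\pi}\sum A_{jk}\,dz_j\wedge d\overline z_k$, simultaneous diagonalization gives
\begin{equation}\label{linalg}
\frac{\theta^n}{n!}=\frac{\det A}{\pi^n}\,dV,\qquad
\frac{dd^c|F|^2\wedge\theta^{n-1}}{(n-1)!}=|\partial F|_A^2\,\frac{\det A}{\pi^n}\,dV.
\end{equation}

Part (A) of the next lemma is due to H\"ormander \cite{H}; see \cite{D} for nonsmooth weights. Part (B) is due to Donnelly and Fefferman \cite{DF}; see \cite{Bl} for this formulation.

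\begin{lemma}\label{dbar}
Let $D$ be bounded and pseudoconvex, and let $\xi$ be a $\db$-closed $(0,1)$-form with coefficients in $L^2(D)$. The following hold with an absolute constant $C$.\\
\textup{(A)} If $\varphi$ is bounded and $\varphi-c|z|^2$ is plurisubharmonic for some $c>0$, then $\db s=\xi$ has a solution with
$$\int_D|s|^2e^{-\varphi}\,dV\le \frac Cc\int_D|\xi|^2e^{-\varphi}\,dV.$$
\textup{(B)} If $\Psi$ is smooth and strictly plurisubharmonic, and $i\partial\Psi\wedge\db\Psi\le i\partial\db\Psi$, then $\db s=\xi$ has a solution with
$$\int_D|s|^2\,dV\le C\int_D|\xi|_{\Hs\Psi}^2\,dV.$$
\end{lemma}

The following lemma combines Hartogs' lemma with a special case of the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}.

\begin{lemma}\label{conv}
Suppose that plurisubharmonic functions $\varphi_m$ converge in $L^1_{\mathrm{loc}}$ to a continuous function $\varphi$. Then $\varphi_m\le\varphi+o(1)$ uniformly on compact sets, and $e^{-\varphi_m}\to e^{-\varphi}$ in $L^1_{\mathrm{loc}}$.
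\end{lemma}

The next result is proved in \cite{CKNS} for $\tau=0$ and in \cite{GL} in general. The subsolution required there is a large multiple of a strictly plurisubharmonic defining function.

\begin{lemma}\label{MA}
Let $D$ be a smoothly bounded strongly pseudoconvex domain. Let $\tau$ be a smooth real $(1,1)$-form and $\gamma$ a smooth positive volume form on $\overline D$. Then there is $\varphi\in C^\infty(\overline D)$ such that
$$dd^c\varphi-\tau>0,\qquad (dd^c\varphi-\tau)^n=\gamma,\qquad \varphi|_{\partial D}=0.$$
\end{lemma}

The maximum principle applies to this equation. Namely, if $\varphi'$ is smooth on the closure of an open set $D'\subset D$, with $dd^c\varphi'\ge\tau$ and $(dd^c\varphi'-\tau)^n\ge\gamma$, and if $\varphi'\le\varphi$ on $\partial D'$, then $\varphi'\le\varphi$ in $D'$.

We also use three standard facts. The currents $(dd^cv)^k$ are weakly continuous under locally uniform convergence of continuous plurisubharmonic functions \cite{BT}. A continuous strictly plurisubharmonic function on a domain is a uniform limit of smooth ones (Richberg's theorem, see \cite{D}). A bounded hyperconvex domain has a smooth, negative, strictly plurisubharmonic function tending to $0$ at the boundary \cite{KR}.

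\section{Comparison of Hankel Operators}\label{s3}

Let $\nu$ be a finite positive measure with compact support in $\Omega$, whose support has nonempty interior. Define the Toeplitz operator $T_\nu$ on $A^2_w$ by
$$\langle T_\nu g,h\rangle=\langle g,h\rangle_\nu:=\int g\overline h\,d\nu.$$
It is positive and injective, with finite trace $\int K(z,z)\,d\nu$. Choose an orthonormal basis $\{e_k\}$ of eigenfunctions, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. The functions $\widetilde e_k=\lambda_k^{-1/2}e_k$ form an orthonormal basis of the closure $A^2(\nu)$ of $A^2_w$ in $L^2(\nu)$.

Let $P_\nu$ be the orthogonal projection of $L^2(\nu)$ onto $A^2(\nu)$. Put $H^\nu_{\overline f}\,g=(I-P_\nu)(\overline fg)$ for $g\in A^2(\nu)$, and define $H^\nu_{\overline F}$ componentwise. Its norm is at most $\sup_{\operatorname{supp}\nu}|F|$.

\begin{lemma}\label{compare}
For every such measure $\nu$, every $F\in\Sy^d$ and every $N$,
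$$\sum_{k=1}^N\|H^\nu_{\overline F}\,\widetilde e_k\|_\nu^2\le\sigma_N(F).$$
\end{lemma}

\begin{proof}
We may assume that $H_{\overline F}$ is bounded. Let $f$ be a component of $F$. For $y,z\in\Omega$,
$$\langle\overline fK_z,K_y\rangle=\overline{\langle fK_y,K_z\rangle}=\overline{f(z)}K_z(y).$$
Hence $P(\overline fK_z)=\overline{f(z)}K_z$. We also have
\begin{equation}\label{pyth}
\|fg\|^2=\|P(\overline fg)\|^2+\|H_{\overline f}\,g\|^2,\qquad g\in\Gamma.
\end{equation}
The map $z\mapsto K_z$ is norm continuous, and $e_k=\lambda_k^{-1}\int e_k(z)K_z\,d\nu(z)$. Riemann sums for this integral give $g_i\in\Gamma$ such that
$$g_i\to e_k,\qquad P(\overline fg_i)\to y_k:=\lambda_k^{-1}\int\overline{f(z)}e_k(z)K_z\,d\nu(z).$$
By \eqref{pyth}, the sequence $fg_i$ is Cauchy. Therefore $fe_k\in A^2_w$ and $\|fe_k\|^2=\|y_k\|^2+\|H_{\overline f}\,e_k\|^2$.

Put $a_{jk}=\langle fe_k,e_j\rangle$. Then $\langle fe_k,e_j\rangle_\nu=\lambda_ja_{jk}$, and so $\langle e_j,y_k\rangle=\lambda_k^{-1}\langle fe_j,e_k\rangle_\nu=a_{kj}$. Parseval's identity in $A^2_w$ yields
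\begin{equation}\label{par1}
\|H_{\overline f}\,e_k\|^2=\sum_j|a_{jk}|^2-\sum_j|a_{kj}|^2.
\end{equation}
Since $\langle f\widetilde e_k,\widetilde e_j\rangle_\nu=(\lambda_j/\lambda_k)^{1/2}a_{jk}$, Parseval's identity in $A^2(\nu)$ yields
\begin{equation}\label{par2}
\|H^\nu_{\overline f}\,\widetilde e_k\|_\nu^2=\|f\widetilde e_k\|_\nu^2-\|P_\nu(\overline f\widetilde e_k)\|_\nu^2
=\sum_j\frac{\lambda_j}{\lambda_k}|a_{jk}|^2-\sum_j\frac{\lambda_k}{\lambda_j}|a_{kj}|^2.
\end{equation}
All four series converge. When either identity is summed over $k\le N$, the terms with $j\le N$ cancel. In the remaining terms we have $\lambda_j\le\lambda_k$. Thus
\begin{align*}
\sum_{k\le N}\|H^\nu_{\overline f}\,\widetilde e_k\|_\nu^2
&=\sum_{k\le N<j}\Big(\frac{\lambda_j}{\lambda_k}|a_{jk}|^2-\frac{\lambda_k}{\lambda_j}|a_{kj}|^2\Big)\\
&\le\sum_{k\le N<j}\big(|a_{jk}|^2-|a_{kj}|^2\big)=\sum_{k\le N}\|H_{\overline f}\,e_k\|^2.
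\end{align*}
Summing over the components of $F$ proves the lemma.
\end{proof}

\section{Local Estimates for Fock-type Weights}\label{s4}

We start with a well-known bound for smooth weights; compare \cite{Be}.

\begin{lemma}\label{upper}
Let $v$ be smooth and strictly plurisubharmonic on an open set $D$, and let $X\subset D$ be compact. Uniformly for $a\in X$ and $G$ holomorphic on $D$,
$$|G(a)|^2e^{-mv(a)}\le(1+o(1))\frac{m^n\det\Hs v(a)}{\pi^n}\int_D|G|^2e^{-mv}\,dV.$$
\end{lemma}

\begin{proof}
There are a linear map $L$, with $|\det L|^{-2}=\det\Hs v(a)$, and a holomorphic polynomial $q$ such that
$$v(a+L\zeta)=2\re q(\zeta)+|\zeta|^2+O(|\zeta|^3)$$
uniformly in $a\in X$. On the ball $|\zeta|<m^{-2/5}$ the error is $o(1/m)$. Apply the sub-mean value inequality to $|G(a+L\zeta)e^{-mq(\zeta)}|^2$ on this ball with the radial measure $e^{-m|\zeta|^2}dV$, whose mass is $(1+o(1))(\pi/m)^n$. Changing variables gives the result.
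\end{proof}

For Theorem \ref{t2} we need lower bounds for weights that may be discontinuous. In the rest of this section, $\widetilde\Omega$ is a bounded pseudoconvex domain and
\begin{equation}\label{ucond}
u\text{ is bounded and negative on }\widetilde\Omega,\qquad u-c|z|^2\text{ is plurisubharmonic for some }c>0.
\end{equation}
The entries $u_{j\overline k}$ of $\Hs u$ are measures. Call $a\in\widetilde\Omega$ \emph{regular} if there is a matrix $A(a)$ such that the total variation of each $u_{j\overline k}-A_{jk}(a)\,dV$ on $a+B_r$ is $o(r^{2n})$ as $r\to0$. By Lebesgue's differentiation theorem, almost every point is regular, and $A$ is the density of the absolutely continuous part of $\Hs u$. Note that $A(a)\ge cI$. We denote the corresponding $(1,1)$-form by $(dd^cu)_\ac$.

At a regular point $a$, choose a linear map $L$ with $\sum A_{jk}(a)(L\zeta)_j\overline{(L\zeta)_k}=|\zeta|^2$. Put
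$$z_m(\zeta)=a+m^{-1/2}L\zeta,\qquad J_m=\frac1{m^n\det A(a)}.$$
The ellipsoids $z_m(B_R)$ are our non-isotropic balls, and $J_m$ is the real Jacobian of $z_m$.

\begin{lemma}\label{blow}
Let $a$ be regular and $R\ge2$. For large $m$ there are holomorphic functions $q_m$ on $B_{3R}$ such that $\varphi_m=mu\circ z_m-2\re q_m$ has the following properties.\\
\textup{(A)} $\varphi_m\le|\zeta|^2+o(1)$ uniformly on $B_R$, and $e^{-\varphi_m}\to e^{-|\zeta|^2}$ in $L^1(B_R)$.\\
\textup{(B)} $\varphi_m(0)\to0$.\\
\textup{(C)} $2m^{-1}\re q_m\to u(a)$ uniformly on $B_R$.
\end{lemma}

\begin{proof}
Let $p_m=mu\circ z_m-|\zeta|^2$. Since $a$ is regular, the total variation of $\Hs p_m$ satisfies
\begin{equation}\label{tv}
|\Hs p_m|(B_t)\le o(1)\,t^{2n}\quad\text{uniformly for }0<t\le4R.
\end{equation}
Let $U_m$ be the Newtonian potential of the restriction of $\Delta p_m$ to $B_{4R}$. Then $U_m\to0$ in $L^1(B_{4R})$, and $p_m-U_m$ agrees almost everywhere on $B_{4R}$ with a harmonic function $h_m$. The entries of $\Hs h_m$ are harmonic and tend to $0$ as distributions. Hence they tend to $0$ locally uniformly with all derivatives.

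The $\partial\db$-lemma on a ball, with interior estimates, now gives real functions $r_m$ with $\partial\db r_m=\partial\db h_m$ and $r_m\to0$ uniformly on $B_{3R}$. Write $h_m-r_m=2\re q_m$ with $q_m$ holomorphic. Then $\varphi_m$ is plurisubharmonic and tends to $|\zeta|^2$ in $L^1(B_{3R})$. Lemma \ref{conv} gives (A).

By Jensen's formula, $\varphi_m(0)$ differs from the mean of $\varphi_m-|\zeta|^2$ over $B_1$ by at most
$$C\int_0^1|\Delta p_m|(B_t)\,t^{1-2n}\,dt.$$
This tends to $0$ by \eqref{tv}, which proves (B).

Finally, upper semicontinuity and the sub-mean value inequality give $u\circ z_m\to u(a)$ in $L^1(B_{3R})$. So the harmonic functions $2m^{-1}\re q_m=u\circ z_m-\varphi_m/m$ tend to $u(a)$ in $L^1(B_{3R})$, and (C) follows.
\end{proof}

Let $K^{(m)}$ be the reproducing kernel of $E_m=A^2(\widetilde\Omega,e^{-mu}dV)$. Let $k_{m,a}$ be its normalized kernel at $a$, and put $b_m(a)=K^{(m)}(a,a)e^{-mu(a)}$. The proof of the next lemma is the usual construction of peak functions by H\"ormander's method, as in \cite{T}.

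\begin{lemma}\label{lower}
At every regular point $a$ we have $\liminf_m J_mb_m(a)\ge\pi^{-n}$.
\end{lemma}

\begin{proof}
Fix $R\ge2$ and take $q_m$ from Lemma \ref{blow}. Let $\chi\in C_c^\infty(B_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Define $x\in C_c^\infty(\widetilde\Omega)$ by $x(z_m(\zeta))=\chi(\zeta/R)e^{q_m(\zeta)}$. Lemma \ref{blow}(A) gives
$$\int|x|^2e^{-mu}\,dV\le J_m(\pi^n+o(1)).$$
The form $\db x$ is supported where $R/2\le|\zeta|\le R$, and there $|\db x|\le Cm^{1/2}|e^{q_m}|$. In this proof, $C$ is independent of $R$ and $m$. Put $\varepsilon_R^2=\int_{|\zeta|>R/2}e^{-|\zeta|^2}dV$. Lemmas \ref{dbar}(A) and \ref{blow}(A) give, for large $m$, a solution of $\db s=\db x$ with
$$\int|s|^2e^{-mu}\,dV\le CJ_m\varepsilon_R^2.$$
On $B_1$, the function $(s\circ z_m)e^{-q_m}$ is holomorphic and $\varphi_m\le2$. Hence $|s(a)e^{-q_m(0)}|\le C\varepsilon_R$. Test the extremal property of the kernel on $x-s\in E_m$ and use Lemma \ref{blow}(B). For large $R$ we obtain
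$$\liminf_mJ_mb_m(a)\ge\left(\frac{1-C\varepsilon_R}{\pi^{n/2}+C\varepsilon_R}\right)^2.$$
Now let $R\to\infty$.
\end{proof}

We can now estimate the local distance to holomorphic functions, with the exact constant.

\begin{lemma}\label{dist}
Let $a$ be regular, let $t<u(a)$, and let $f$ be holomorphic on a neighborhood $U\subset\widetilde\Omega$ of $a$. Then
$$\liminf_m\ m\inf_h\int_U|\overline fk_{m,a}-h|^2e^{-m\max(u,t)}\,dV\ge|\partial f(a)|^2_{A(a)},$$
where $h$ ranges over all holomorphic functions on $U$.
\end{lemma}

\begin{proof}
Denote the infimum by $d_m^2$. Fix $R\ge2$, and let $\|\cdot\|_R$ be the norm of $L^2(B_R,e^{-|\zeta|^2}dV)$. Put $G_m=J_m^{1/2}(k_{m,a}\circ z_m)e^{-q_m}$. By Lemmas \ref{blow} and \ref{lower},
\begin{equation}\label{G}
\|G_m\|_R\le1+o(1),\qquad |G_m(0)|^2=J_mb_m(a)e^{\varphi_m(0)}\ge\pi^{-n}-o(1).
\end{equation}
Since $t<u(a)$, parts (A) and (C) of Lemma \ref{blow} show that
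$$m\max(u\circ z_m,t)-2\re q_m\le|\zeta|^2+o(1)\quad\text{on }B_R.$$
Also $f\circ z_m=f(a)+m^{-1/2}\ell+O(1/m)$ on $B_R$, where $\ell(\zeta)=df_a(L\zeta)$ is a linear form of Euclidean norm $|\partial f(a)|_{A(a)}$. The term $\overline{f(a)}G_m$ is holomorphic, so
$$m^{1/2}d_m\ge(1-o(1))\inf_h\|\overline\ell G_m-h\|_R-O(m^{-1/2}),$$
where $h$ now ranges over functions holomorphic near $\overline{B_R}$.

By circular symmetry, the inner product of $\overline\ell G_m-h$ with $\overline\ell$ equals $G_m(0)\|\ell\|_R^2$. Thus $\|\overline\ell G_m-h\|_R\ge|G_m(0)|\,\|\ell\|_R$. By \eqref{G}, $\liminf md_m^2\ge\pi^{-n}\|\ell\|_R^2$. The right side tends to $|\partial f(a)|_{A(a)}^2$ as $R\to\infty$.
\end{proof}

\section{Lower Bounds for Hankel Operators}\label{s5}

All our lower bounds follow from one lemma.

\begin{lemma}\label{main}
Let $\Omega'\subset\Omega\subset\widetilde\Omega$ be bounded domains, with $\widetilde\Omega$ pseudoconvex. Suppose that $g_0\in A^2_w$ has no zeros in $\Omega'$ and that
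\begin{equation}\label{mult}
\|g_0h\|\le C\|h\|_{L^2(\widetilde\Omega)}\quad\text{for all }h\in A^2(\widetilde\Omega).
\end{equation}
Let $v\in\E(\Omega')$, and let $u$ satisfy \eqref{ucond}. Then, for $F\in\Sy^d$,
\begin{equation}\label{maineq}
\Lambda(F)\ge\frac{\kappa_n}{M(v)^{1-1/n}}\int_{\Omega'\cap\{u>v\}}dd^c|F|^2\wedge(dd^cu)_\ac^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\eta<\max|v|$. Consider the nonempty open sets
$$D_0=\{v<-\eta\}\Subset D_1=\{v<-\eta/4\}\Subset D_2=\{v<-\eta/8\}\Subset\Omega'.$$
We apply Section \ref{s3} to the measure
$$d\nu=\mathbf 1_{D_0}\,|g_0|^{-2}e^{-m\max(u,v+\eta)}\,dV.$$
Let $N_m$ be the number of eigenvalues of $T_\nu$ greater than $m^{-2}$, and let $V_m$ be the span of the corresponding eigenfunctions.

We first show that
\begin{equation}\label{count}
\limsup_m\frac{N_m}{m^n}\le\frac{M(v)}{n!}.
\end{equation}
Mollify $v$ and add a small multiple of $|z|^2$. This gives a smooth strictly plurisubharmonic function $\widetilde v$ near $\overline{D_2}$ with $|\widetilde v-v|<\eta/4$. For $g\in V_m$ we have $\|g\|^2\le m^2\|g\|_\nu^2$. On $D_2$, the function $w|g_0|^2$ is bounded below. Hence $G=g/g_0$ satisfies
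$$\int_{D_2\setminus D_1}|G|^2e^{-m\widetilde v}\,dV\le Ce^{m\eta/2}\|g\|^2\le Cm^2e^{-m\eta/4}\int_{D_0}|G|^2e^{-m\widetilde v}\,dV.$$
Let $\{G_i\}$ be a basis of $g_0^{-1}V_m$ which is orthonormal in $L^2(D_2,e^{-m\widetilde v}dV)$. The sum $\sum|G_i(a)|^2$ is the maximum of $|G(a)|^2$ over the unit sphere of this space. The last inequality, Lemma \ref{upper} and \eqref{linalg} therefore give
$$(1-o(1))N_m\le\int_{D_1}\sum_i|G_i|^2e^{-m\widetilde v}\,dV\le(1+o(1))\frac{m^n}{n!}\int_{D_1}(dd^c\widetilde v)^n.$$
Letting first $m\to\infty$ and then $\widetilde v\to v$ uniformly on $D_2$ proves \eqref{count}.

Next we estimate $\sigma_{N_m}(F)$. Define $Y:E_m\to A^2(\nu)$ by $Yh=g_0h$. This operator is a contraction, since $|g_0|^2d\nu\le e^{-mu}dV$. Let $Q$ be the orthogonal projection of $A^2(\nu)$ onto $V_m$. By \eqref{mult} and the inequality $u<0$,
\begin{equation}\label{tail}
\|(I-Q)Yh\|_\nu^2=\sum_{k>N_m}\lambda_k|\langle g_0h,e_k\rangle|^2\le m^{-2}\|g_0h\|^2\le Cm^{-2}\|h\|_{E_m}^2.
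\end{equation}
Lemma \ref{compare} and the kernel formula for the Hilbert--Schmidt norm give
\begin{equation}\label{HS}
\sigma_{N_m}(F)\ge\|H^\nu_{\overline F}Q\|_{S_2}^2\ge\|H^\nu_{\overline F}QY\|_{S_2}^2
=\int_{\widetilde\Omega}\|H^\nu_{\overline F}QYk_{m,a}\|_\nu^2\,b_m(a)\,dV(a).
\end{equation}
Since $\|H^\nu_{\overline F}\|\le\sup_{D_0}|F|$, it follows from \eqref{tail} that
\begin{equation}\label{dropQ}
\|H^\nu_{\overline F}QYk_{m,a}\|_\nu\ge\|H^\nu_{\overline F}Yk_{m,a}\|_\nu-C/m.
\end{equation}

Let $a\in\Omega'$ be a regular point with $u(a)>v(a)+\eta$. Then $a\in D_0$, because $u<0$. Choose $t<u(a)$ and a neighborhood $U\subset D_0$ of $a$ on which $v+\eta<t$. For each component $f$ of $F$,
$$\|H^\nu_{\overline f}\,Yk_{m,a}\|_\nu^2\ge\inf_{g\in A^2_w}\int_U\Big|\overline fk_{m,a}-\frac g{g_0}\Big|^2e^{-m\max(u,t)}\,dV.$$
By \eqref{dropQ} and Lemmas \ref{lower} and \ref{dist},
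$$\liminf_m m^{1-n}\|H^\nu_{\overline F}QYk_{m,a}\|_\nu^2\,b_m(a)\ge|\partial F(a)|^2_{A(a)}\frac{\det A(a)}{\pi^n}.$$
Applying Fatou's lemma in \eqref{HS} and using \eqref{linalg}, we obtain
\begin{equation}\label{bulk}
\liminf_m\frac{\sigma_{N_m}(F)}{m^{n-1}}\ge\frac{I_\eta}{(n-1)!},\qquad
I_\eta=\int_{\Omega'\cap\{u>v+\eta\}}dd^c|F|^2\wedge(dd^cu)_\ac^{n-1}.
\end{equation}

Finally, fix $M'>M(v)$. Given $N$, let $m$ be the integer part of $(n!N/M')^{1/n}$. By \eqref{count}, $N_m\le N$ for large $N$. So \eqref{bulk} implies
$$\Lambda(F)\ge\Big(\frac{n!}{M'}\Big)^{1-1/n}\frac{I_\eta}{(n-1)!}=\frac{\kappa_nI_\eta}{(M')^{1-1/n}}.$$
Letting $M'\downarrow M(v)$ and $\eta\downarrow0$ gives \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take a nonzero $g_0\in A^2_w$ and a point $a$ with $g_0(a)\ne0$ and $df_a\ne0$. Choose a ball $\Omega'=a+B_r\Subset\Omega$ on which $g_0$ has no zeros, and a ball $\widetilde\Omega=a+B_R$ containing $\overline\Omega$. Then \eqref{mult} holds, since $\sup_\Omega|h|\le C\|h\|_{L^2(\widetilde\Omega)}$ for holomorphic $h$. Put
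$$u=|z-a|^2-R^2,\qquad v=\frac{2R^2}{r^2}\big(|z-a|^2-r^2\big).$$
Near $a$ we have $u>v$, and the integrand in \eqref{maineq} is positive there. Hence $\Lambda(f)>0$.

If $H_{\overline f}\in S_p$ with $p\le2n$, then $s_k^2=o(k^{-1/n})$. As $n\ge2$, this gives $\sigma_N(f)=o(N^{1-1/n})$, so $f$ is constant. Conversely, $H_{\overline f}=0$ for constant $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Define $\sigma_N(f)$ to be the supremum of $\sum\langle[M_f^*,M_f]g_k,g_k\rangle$ over orthonormal systems in $\mathcal H$ with at most $N$ elements. By the uniform boundedness principle, the norm of $\mathcal H$ dominates the supremum norm on each compact set, up to a constant. So $T_\nu$ and its eigenfunctions are defined as in Section \ref{s3}. The right side of \eqref{par1} equals $\langle[M_f^*,M_f]e_k,e_k\rangle$, and \eqref{par2} is unchanged. Thus Lemma \ref{compare} holds for $\mathcal H$.

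The proof of Lemma \ref{main} uses the norm of $A^2_w$ only through Lemma \ref{compare}, this domination on compact sets, and \eqref{mult}. Choose $g_0,a,r$ as in the preceding proof. Since $\|(z-a)^\gamma g_0\|\le C^{|\gamma|}\|g_0\|$ for every multi-index $\gamma$, Cauchy's estimates give \eqref{mult} when $R$ is large enough. Hence $\liminf N^{1/n-1}\sigma_N(f)>0$. This is impossible if $[M_f^*,M_f]\in S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\alpha=dd^c|F|^2$. By \eqref{linalg}, the right side of \eqref{iso} is $\kappa_n(\int_\Omega\alpha^n)^{1/n}$. We may assume that it is positive. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\int\chi\alpha^n>0$. For $0<\varepsilon<1$, put
$$\gamma=\chi\alpha^n+\varepsilon(dd^c|z|^2)^n.$$
Exhaust $\Omega$ by an increasing sequence of smoothly bounded strongly pseudoconvex domains $\Omega_j\Subset\Omega$. By Lemma \ref{MA}, there are smooth $u_j\in\E(\Omega_j)$ with $(dd^cu_j)^n=\gamma$. Choose $R$ with $\Omega\subset B_R$. The maximum principle gives
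$$C(|z|^2-R^2)\le u_{j+1}\le u_j\quad\text{on }\Omega_j,$$
with $C$ independent of $j$. So $u_j$ decreases to a bounded negative plurisubharmonic function $u_\infty$ on $\Omega$.

Write $\gamma=n!\pi^{-n}g\,dV$. For each constant positive definite matrix $S$ of determinant $1$, the arithmetic-geometric mean inequality gives $\tr(S\Hs u_j)\ge ng^{1/n}$. This linear inequality passes to $u_\infty$ in the sense of distributions, and then to the absolutely continuous part of its Hessian. Taking the infimum over a countable dense set of such $S$, we find that $(dd^cu_\infty)_\ac^n\ge\gamma$ almost everywhere.

For $\delta>0$, the function $u=(1-\varepsilon)u_\infty+\delta(|z|^2-R^2)$ satisfies \eqref{ucond}. Identifying top degree forms with their densities, the arithmetic-geometric mean inequality also gives
$$\alpha\wedge(dd^cu)_\ac^{n-1}\ge(\alpha^n)^{1/n}\big((dd^cu)_\ac^n\big)^{1-1/n}\ge(1-\varepsilon)^{n-1}\chi\alpha^n.$$
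Apply Lemma \ref{main} with $\widetilde\Omega=\Omega$, $\Omega'=\Omega_j$, $g_0=1$ and $v=u_j$. Since $M(u_j)\le\int_\Omega\gamma$,
$$\Lambda(F)\ge\kappa_n(1-\varepsilon)^{n-1}\Big(\int_\Omega\gamma\Big)^{1/n-1}\int_{\Omega_j\cap\{u>u_j\}}\chi\alpha^n.$$
As $j\to\infty$, the sets of integration increase to $\{\varepsilon|u_\infty|>\delta(R^2-|z|^2)\}$. These sets increase to $\Omega$ as $\delta\downarrow0$. Letting then $\varepsilon\downarrow0$, we get $\Lambda(F)\ge\kappa_n(\int\chi\alpha^n)^{1/n}$. Letting $\chi$ increase to $1$ proves \eqref{iso}.

For the equality statement, translation and dilation reduce us to the unit ball. There $\|z^\beta\|^2=\pi^n\beta!/(n+|\beta|)!$. For $F(z)=z$, the operator $H_{\overline F}^*H_{\overline F}=\sum_j[M_{z_j}^*,M_{z_j}]$ therefore acts on homogeneous polynomials of degree $l$ as multiplication by
$$\frac{l+n}{l+n+1}-\frac l{l+n}=\frac{n-1}{l+n}+\frac1{(l+n)(l+n+1)}.$$
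These polynomials form a space of dimension $\binom{l+n-1}{n-1}$. Thus $s_k^2\sim(n-1)(n!k)^{-1/n}$ and $\Lambda(F)=\kappa_n$. This equals $\frac n\pi(\pi^n/n!)^{1/n}$, which is the right side of \eqref{iso}.
\end{proof}

\section{Weak Schatten Class Hankel Operators}\label{s6}

In this section, $\Omega$ is hyperconvex, $w=1$, and $F\in\Sy^d$ is not constant. Put $d\mu=K(z,z)\,dV$ and $\alpha=dd^c|F|^2$. We begin by bounding the measure of sublevel sets.

\begin{lemma}\label{cap}
Assume \eqref{cond}. There is $C=C(n,C_0)$ such that $\mu(\{v<-t\})\le Ct^{-n}M(v)$ for all $v\in\E(\Omega)$ and $t>0$.
\end{lemma}

\begin{proof}
The function $v_t=\max(v,-t)$ agrees with $v$ outside a compact set, so $M(v_t)=M(v)$ by Stokes' theorem. Let $X=\{v\le-t/8\}$. Let $\widetilde v$ be a mollification of $v_t+t/2$ near $X$, with error less than $t/4$. Put $h=\max(-\widetilde v,0)$ on $X$ and $h=0$ elsewhere. Then $h$ is Lipschitz and is supported in $\{v\le-t/4\}$. Moreover, $h\le t$ everywhere and $h\ge t/4$ on $\{v<-t\}$.

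Mollifying $\psi$ near $X$ preserves the first inequality in \eqref{cond}, and preserves the second with $2C_0$ in place of $C_0$ if the mollification is fine enough. So we may assume that $\psi$ is smooth there. Write $\omega=dd^c\psi$. For integers $2\le p\le n+1$, put $T=\omega^{p-2}\wedge(dd^c\widetilde v)^{n+1-p}$. Integration by parts, the Cauchy--Schwarz inequality and \eqref{cond} give
\begin{align*}
\int h^p\,\omega\wedge T&=-p\int h^{p-1}dh\wedge d^c\psi\wedge T\\
&\le p\Big(\int h^p\,\omega\wedge T\Big)^{1/2}\Big(\int_{\{h>0\}}h^{p-2}dh\wedge d^ch\wedge T\Big)^{1/2}.
\end{align*}
A second integration by parts shows that the last integral is $(p-1)^{-1}\int h^{p-1}dd^c\widetilde v\wedge T$. Hence
$$\int h^p\,\omega\wedge T\le\frac{p^2}{p-1}\int h^{p-1}dd^c\widetilde v\wedge T.$$
Using this successively for $p=n+1,\dots,2$, we obtain
$$(t/4)^{n+1}\mu(\{v<-t\})\le C\int h^{n+1}\omega^n\le C\int h\,(dd^c\widetilde v)^n\le Ct\int_X(dd^c\widetilde v)^n.$$
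As the mollification is removed, the upper limit of the last integral is at most $M(v_t)=M(v)$.
\end{proof}

The next lemma turns the finiteness of $W(F)$ into a weight suitable for the $\db$ estimate.

\begin{lemma}\label{potential}
Assume \eqref{cond} and $W(F)<\infty$. There is a negative plurisubharmonic function $\varphi$ on $\Omega$ such that $\varphi-|F|^2$ is plurisubharmonic and
\begin{equation}\label{weak}
\mu(\{\varphi<-t\})\le CW(F)^nt^{-n},\qquad t>0,
\end{equation}
where $C=C(n,C_0)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\tau:=\chi\alpha\not\equiv0$. Let $\rho<0$ be a smooth strictly plurisubharmonic function tending to $0$ at $\partial\Omega$. Choose $b>1$ with $(b-1)dd^c\rho\ge\tau$. Choose $1>\delta_j\downarrow0$ so that each $-\delta_j$ is a regular value of $\rho$. Lemma \ref{MA}, applied on each component of $\Omega_j=\{\rho<-\delta_j\}$, gives smooth functions $\phi_j$ with
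$$dd^c\phi_j>\tau,\qquad(dd^c\phi_j-\tau)^n=\delta_j^n(dd^c\rho)^n,\qquad\phi_j|_{\partial\Omega_j}=0.$$
By the maximum principle, $b\rho\le\phi_j\le0$. For $k>j$, it also gives
$$\phi_j-b\delta_j\le\phi_k\quad\text{and}\quad\phi_k+\delta_j\rho\le\phi_j\qquad\text{on }\Omega_j.$$
Thus $\phi_j$ converges locally uniformly to a continuous function $\varphi_\chi$ with $b\rho\le\varphi_\chi\le0$ and $dd^c\varphi_\chi\ge\tau$. It is strictly negative because $\tau\not\equiv0$.

For nonnegative $(1,1)$-forms $\theta$ and $\tau$, we have
$$(\theta+\tau)^n\le\theta^n+n\,\tau\wedge(\theta+\tau)^{n-1}.$$
Take $\theta=dd^c\phi_j-\tau$ and pass to the limit. This gives
$$(dd^c\varphi_\chi)^n\le n\chi\,\alpha\wedge(dd^c\varphi_\chi)^{n-1}.$$
The right side has finite mass, since $\chi$ has compact support. Therefore $\varphi_\chi\in\E(\Omega)$, and the definition of $W(F)$ yields $M(\varphi_\chi)\le nW(F)M(\varphi_\chi)^{1-1/n}$. Hence $M(\varphi_\chi)\le n^nW(F)^n$. By Lemma \ref{cap}, the function $\varphi_\chi$ satisfies \eqref{weak} with a constant independent of $\chi$.

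Now take a sequence of such $\chi$ which is eventually equal to $1$ on each compact set. The uniform bound prevents any subsequence of $\varphi_\chi$ from tending to $-\infty$ locally uniformly. A subsequence therefore converges in $L^1_{\mathrm{loc}}$ and almost everywhere to a plurisubharmonic function $\varphi\le0$. We have $dd^c\varphi\ge\alpha$, so $\varphi<0$. Fatou's lemma gives \eqref{weak}.
\end{proof}

\begin{lemma}\label{toep}
If $\varphi<0$ and $\varphi-|F|^2$ is plurisubharmonic on $\Omega$, then
$$\|H_{\overline F}\,g\|^2\le Cn\int_\Omega|\varphi|\,|g|^2\,dV,\qquad g\in\Gamma,$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $D\Subset\Omega$ be pseudoconvex, and let $\eta_\delta$ be a standard radial mollifier. The smooth functions
$$\varphi_\delta=(\varphi-|F|^2)*\eta_\delta+|F|^2+\delta|z|^2$$
decrease to $\varphi$ as $\delta\downarrow0$, and are negative on $\overline D$ for small $\delta$. They satisfy $\Hs\varphi_\delta>\Hs|F|^2$. For $\Psi=-\log(-\varphi_\delta)$,
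$$i\partial\db\Psi=\frac{i\partial\db\varphi_\delta}{|\varphi_\delta|}+i\partial\Psi\wedge\db\Psi.$$
Consequently,
$$|\partial F|^2_{\Hs\Psi}\le|\varphi_\delta|\tr\big((\Hs\varphi_\delta)^{-1}\Hs|F|^2\big)\le n|\varphi|.$$
Lemma \ref{dbar}(B) gives solutions of $\db y_l=g\,\db\,\overline{f_l}$ on $D$ with
$$\sum_l\int_D|y_l|^2\,dV\le Cn\int_\Omega|\varphi|\,|g|^2\,dV.$$
Exhausting $\Omega$ and taking weak limits, we get such solutions on $\Omega$. Then $\overline{f_l}g-y_l\in A^2(\Omega)$, so $H_{\overline f_l}g=(I-P)y_l$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $F$ is constant, all the quantities vanish. Suppose that it is not.

We first prove \eqref{LW}, without using \eqref{cond}. Fix $v\in\E(\Omega)$ and $0<\varepsilon<1$, and choose $R$ with $\Omega\subset B_R$. By Richberg's theorem, there is a smooth plurisubharmonic function $v_\delta$ on $\Omega$ within distance $\delta$ of $(1-\varepsilon)v+\delta|z|^2$. The functions
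$$u_\delta=v_\delta+\delta(|z|^2-2R^2-2)$$
satisfy \eqref{ucond} and converge uniformly to $(1-\varepsilon)v$ as $\delta\downarrow0$. Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. For small $\delta$, we have $u_\delta>v$ on its support. Lemma \ref{main}, with $\Omega'=\widetilde\Omega=\Omega$ and $g_0=1$, gives
$$\Lambda(F)\ge\frac{\kappa_n}{M(v)^{1-1/n}}\int\chi\,\alpha\wedge(dd^cu_\delta)^{n-1}.$$
Let $\delta\downarrow0$, then $\varepsilon\downarrow0$, and then let $\chi$ increase to $1$. Taking the supremum over $v$ proves \eqref{LW}.

Now assume \eqref{cond}.

(A)$\Rightarrow$(B): This follows from $\sum_{k\le N}k^{-1/n}\le\frac n{n-1}N^{1-1/n}$.

(B)$\Rightarrow$(C): This follows from \eqref{LW}.

(C)$\Rightarrow$(A): Take $\varphi$ from Lemma \ref{potential}. Note that $W(F)>0$ by \eqref{weak}. For $t>0$, decompose
$$|\varphi|=\min(|\varphi|,t)+(|\varphi|-t)_+.$$
Every orthonormal system $\{g_k\}$ in $\Gamma$ satisfies $\sum|g_k(z)|^2\le K(z,z)$. Hence Lemma \ref{toep} and \eqref{weak} give
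$$\sigma_N(F)\le C\Big(Nt+\int_\Omega(|\varphi|-t)_+\,d\mu\Big)\le C\big(Nt+W(F)^nt^{1-n}\big).$$
With $t=W(F)N^{-1/n}$, we obtain
\begin{equation}\label{up}
\sigma_N(F)\le C_1W(F)N^{1-1/n}\quad\text{for all }N\ge1,
\end{equation}
where $C_1=C_1(n,C_0)$. The case $N=1$ shows that $H_{\overline F}$ is bounded. It is compact, since otherwise $\sigma_N(F)$ would grow linearly. Moreover,
$$s_k^2\le\sigma_k(F)/k\le C_1W(F)k^{-1/n},$$
which proves (A).

In view of \eqref{LW} and \eqref{up}, the only remaining part of \eqref{equiv} is the lower bound for individual singular values. Choose an integer $r$, depending only on $n$ and $C_0$, such that $\kappa_nr^{1-1/n}\ge C_1+2$. For large $k$, these two estimates give
$$rk\,s_k^2\ge\sigma_{rk}(F)-\sigma_k(F)\ge W(F)k^{1-1/n}.$$
Thus $\liminf k^{1/n}s_k^2\ge W(F)/r$, and \eqref{equiv} follows.
\end{proof}

\end{document}
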